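\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\val}{\mathsf{v}}

\title{Online Submodular Vector Packing:\\ A Short Proof and a Tight Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online maximization of a non-negative monotone submodular function in a $d$-dimensional knapsack with free disposal. Each item has positive weight on at most $k$ dimensions, and uses at most a $1-\epsilon$ fraction of any capacity. Chan, Jiang, Tang and Wu (ESA 2017) obtained a deterministic polynomial-time $O(k/\epsilon^2)$-competitive algorithm by rounding a continuously evolving fractional solution.

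We give a simpler proof of their theorem, using an algorithm that works only with whole items. It admits an item if one linear inequality holds, and it repairs an overloaded dimension by removing the item of least density there. Two short double-counting arguments bound its competitive ratio by $2+4k/\epsilon$, which saves a factor of order $1/\epsilon$. We also show that the new ratio is optimal for deterministic algorithms, up to an absolute constant, for all $k$ and all $\epsilon<1/2$.
\end{abstract}

\section{Introduction}

\paragraph{Online Vector Packing Problem.}
A knapsack has $d$ dimensions, each of capacity $1$. The items of a finite set $\Omega$ are presented one at a time, in an order chosen by an adversary, and each item $u$ reveals a weight vector $\w_u\in[0,1]^d$ on arrival. A set of items is \emph{feasible} if its total weight on each dimension is at most $1$. The algorithm holds a feasible set $S$. In each round it may add the new item to $S$ and may drop any items of $S$ at no cost (\emph{free disposal}). An item that has been refused or dropped never returns. The goal is to maximize $f(S)$, where $f$ is non-negative, monotone and submodular.

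The instance has \emph{sparsity} $k\ge1$ if no weight vector has more than $k$ positive coordinates. It has \emph{slack} $\epsilon\in(0,1)$ if no coordinate exceeds $1-\epsilon$.

\paragraph{Competitive Ratio.}
A deterministic algorithm is \emph{$R$-competitive} if, on every input, its final set $S$ satisfies $f(\opt)\le R\cdot f(S)$ for every feasible set $\opt\subseteq\Omega$.

\subsection{Our Results and Techniques}

The main theorem of Chan, Jiang, Tang and Wu~\cite[Theorem~1.1]{CJTW} gives a deterministic polynomial-time $O(k/\epsilon^2)$-competitive algorithm that needs to know $\epsilon$ but not $k$. We prove it from first principles, in the following stronger form.

\begin{theorem}\label{th:main}
The Online Vector Packing Problem with slack $\epsilon$ and sparsity $k$ admits a deterministic polynomial-time algorithm with competitive ratio at most $2+4k/\epsilon$. The algorithm needs to know $\epsilon$ but not $k$.
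\end{theorem}

The deterministic lower bounds in~\cite{CJTW} are $\Omega(k)$ and $\Omega(\sqrt{k/\epsilon})$. A small change to the instance behind the second one shows that $\Theta(k/\epsilon)$ is the right answer. This complement plays no part in the proof of Theorem~\ref{th:main}.

\begin{theorem}[Hardness with Slack]\label{th:hard}
For every $k\ge1$ and $\epsilon\in(0,\frac12)$, no deterministic algorithm has competitive ratio below $k(\lceil1/\epsilon\rceil-1)$, even when $f$ is linear and $d=k$.
\end{theorem}

\paragraph{Our Techniques.}
The obstacle is that a tiny new item can force out a large and valuable one, and cannot pay for that loss alone. The algorithm of~\cite{CJTW} spreads such losses over time. It raises the fraction of the new item continuously while lowering the fractions of others, and rounds with two thresholds. Its analysis follows two fractional vectors through this process by means of a weighted loop invariant.

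We charge losses to \emph{pairs} of items instead. Each ordered pair has a toll, and an item is admitted if its value is large compared with its tolls to the items admitted before it. When the least dense item of an overloaded dimension is removed, the other items there weigh more than $\epsilon$ in total. We charge its value to the pairs it forms with them. Because it is the least dense, each charge is covered by the pair's toll \emph{whichever of the two items arrived first}. This observation replaces the fractional solution, the continuous process and the rounding.

Three ingredients are taken from~\cite{CJTW}: valuing an item by its marginal contribution to everything admitted earlier, using a separate density on each dimension, and comparing the optimum with the output through the set of all admitted items. What we add is the admission rule and the pairwise charging in Lemma~\ref{lem:evicted}.

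\subsection{Related Work}

The closest work is~\cite{CJTW}, and we know of no other proof of its main theorem. That paper also proves lower bounds for randomized algorithms, which we do not revisit.

\paragraph{Free Disposal.}
The model is due to Feldman et al.~\cite{FKMMP}. Submodular objectives under cardinality and matroid constraints were treated in~\cite{BFS,CHJKT}, on which~\cite{CJTW} builds. Demanding that a newcomer be worth twice the damage it causes is a familiar device from streaming matching~\cite{FKMSZ} and its submodular extensions~\cite{CK,CGQ}.

\paragraph{Online Knapsack with Removal.}
For a single dimension and a linear objective, Iwama and Zhang~\cite{IZ} showed that a greedy algorithm with capacity $1+\epsilon$ attains the optimal ratio $1/\epsilon$ against an optimum with capacity $1$. Han, Kawase, Makino and Yokomaku~\cite{HKMY} analyze a greedy algorithm based on density in a related model with a buffer. Our proof of Theorem~\ref{th:hard} combines the slowly increasing item values in their lower bound with the $k$-dimensional instance of~\cite{CJTW}.

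\paragraph{Other Related Problems.}
Our admission rule can be read as charging a non-decreasing price for each dimension. Such prices are standard in online packing~\cite{BN}. They also appear in the streaming algorithms of Paz and Schwartzman~\cite{PS} and Levin and Wajc~\cite{LW}, which select a feasible solution only after the stream ends. The comparison of two items by density in Lemma~\ref{lem:evicted} is the exchange inequality behind Smith's rule in scheduling~\cite{Smith}.

\paragraph{Future Work.}
Our two bounds differ by a factor that tends to $4$ as $\epsilon\to0$. We also leave untouched the question, raised in~\cite{CJTW}, of whether randomization gives ratio $O(k)$ without slack.

\section{Preliminaries}

We write $[d]:=\{1,\dots,d\}$ and $f(u\mid X):=f(X\cup\{u\})-f(X)$. Monotonicity says that $f(u\mid X)\ge0$. Submodularity says that $f(u\mid X)\ge f(u\mid Y)$ whenever $X\subseteq Y$ and $u\notin Y$. As in~\cite{CJTW}, the algorithm may evaluate $f$ on sets of items that have already arrived.

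The \emph{support} of an item $u$ is $D_u:=\{i\in[d]:\w_u(i)>0\}$, so $|D_u|\le k$. A dimension $i$ is \emph{overloaded} by $S$ if $\sum_{u\in S}\w_u(i)>1$.

\section{Online Algorithm for Weight Vectors with Slack}

\subsection{Deterministic Online Algorithm}

\paragraph{Notation.}
Besides its current solution $S$, the algorithm records the set $A\supseteq S$ of all items it has ever admitted. Let $A^u$ be this set just before $u$ arrives. The \emph{value} of $u$ is $\val(u):=f(u\mid A^u)\ge0$. It is fixed on arrival, and we put $\val(X):=\sum_{u\in X}\val(u)$. For distinct items $r$ and $u$, the \emph{toll} of $u$ to $r$ is the value of $r$ times the weight that $u$ places on the support of $r$:
\[
c(u,r):=\val(r)\sum_{i\in D_r}\w_u(i).
\]

\paragraph{Online Algorithm.}
Algorithm~\ref{alg} admits an item whose value is at least $2/\epsilon$ times its total toll, and then restores feasibility greedily. Ties are broken by any fixed rule.

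\begin{algorithm}[ht]
\DontPrintSemicolon
$A\leftarrow\emptyset$, $S\leftarrow\emptyset$\;
\For{each arriving item $u$}{
  $\val(u)\leftarrow f(u\mid A)$\;
  \If{$\sum_{r\in A}c(u,r)\le\frac{\epsilon}{2}\,\val(u)$}{
    add $u$ to $A$ and to $S$\;
    \While{some dimension $i$ is overloaded by $S$}{
      among the items $r\in S$ with $\w_r(i)>0$, remove from $S$ one of least density $\val(r)/\w_r(i)$\;
    }
  }
}
\Return $S$\;
\caption{Admit by tolls, remove by density}\label{alg}
\end{algorithm}

The new item may itself be removed in its own round. It is then simply refused, although it remains in the record $A$. The \textbf{while} loop makes $S$ feasible by the end of every round. Each item is tested once and removed at most once, so the running time is polynomial.

\subsection{Competitive Analysis}

Unless a moment of the execution is specified, $A$ and $S$ now denote the final sets. Fix any feasible set $\opt$. We begin with the standard passage from $f$ to $\val$.

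\begin{fact}\label{fact}
We have $f(S)\ge f(\emptyset)+\val(S)$ and $f(\opt)\le f(\emptyset)+\val(A)+\val(\opt\setminus A)$.
\end{fact}

\begin{proof}
Build a set $X\subseteq A$ by adding its items in order of arrival. The items that precede $u$ in $X$ form a subset of $A^u$, and form all of $A^u$ if $X=A$. By submodularity, $f(X)\ge f(\emptyset)+\val(X)$, with equality for $X=A$. Taking $X=S$ gives the first claim. For the second, monotonicity, submodularity and $A^u\subseteq A$ give
\[
f(\opt)\le f(A)+\sum_{u\in\opt\setminus A}f(u\mid A)\le f(\emptyset)+\val(A)+\val(\opt\setminus A).\qedhere
\]
\end{proof}

It remains to bound the value that was admitted and then removed, and the value of $\opt$ that was never admitted. The first bound uses only the slack, and the second uses only the sparsity.

\begin{lemma}[Removed Items]\label{lem:evicted}
$\val(A\setminus S)\le\frac12\val(A)$. Equivalently, $\val(A)\le2\,\val(S)$.
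\end{lemma}

\begin{proof}
Suppose $r$ is removed on account of dimension $i$, and let $T_r$ be the set of the other items in $S$ at that moment. For every $u\in T_r$ with $\w_u(i)>0$,
\[
\val(r)\,\w_u(i)\le c(u,r)
\qquad\text{and}\qquad
\val(r)\,\w_u(i)\le\val(u)\,\w_r(i)\le c(r,u).
\]
The bounds by tolls hold because $i$ lies in both $D_r$ and $D_u$. The remaining inequality holds because $r$ has the least density on dimension $i$. Since $i$ is overloaded, $\sum_{u\in T_r}\w_u(i)>1-\w_r(i)\ge\epsilon$. Hence
\begin{equation}\label{eq:charge}
\epsilon\,\val(r)\le\sum_{u\in T_r}\val(r)\,\w_u(i)\le\sum_{u\in T_r}\min\{c(u,r),c(r,u)\}.
\end{equation}
Sum~\eqref{eq:charge} over all $r\in A\setminus S$. An unordered pair of items of $A$ appears on the right at most once, since it can appear only when the first of the two leaves $S$. Bound its term by the toll of the later arrival to the earlier one. This gives
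\[
\epsilon\,\val(A\setminus S)\le\sum_{u\in A}\sum_{r\in A^u}c(u,r)\le\frac{\epsilon}{2}\,\val(A),
\]
where the last step holds because every $u\in A$ passed the admission test.
\end{proof}

\begin{lemma}[Items Never Admitted]\label{lem:rejected}
$\val(\opt\setminus A)\le\frac{2k}{\epsilon}\,\val(A)$.
\end{lemma}

\begin{proof}
Every $u\in\opt\setminus A$ failed the admission test, and $A^u\subseteq A$. Therefore
\[
\frac{\epsilon}{2}\,\val(\opt\setminus A)
\le\sum_{u\in\opt\setminus A}\,\sum_{r\in A}c(u,r)
=\sum_{r\in A}\val(r)\sum_{i\in D_r}\,\sum_{u\in\opt\setminus A}\w_u(i)
\le k\,\val(A),
\]
because $\opt$ has weight at most $1$ on each dimension and $|D_r|\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Fact~\ref{fact}, Lemmas~\ref{lem:rejected} and~\ref{lem:evicted}, and $f(\emptyset)\ge0$,
\[
f(\opt)\le f(\emptyset)+\Bigl(1+\frac{2k}{\epsilon}\Bigr)\val(A)
\le f(\emptyset)+\Bigl(2+\frac{4k}{\epsilon}\Bigr)\val(S)
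\le\Bigl(2+\frac{4k}{\epsilon}\Bigr)f(S).\qedhere
\]
\end{proof}

\subsection{Hardness Result: Proof of Theorem~\ref{th:hard}}

\paragraph{Hard Instance.}
Let $d=k$ and $m:=\lceil1/\epsilon\rceil-1\ge2$, so that $\epsilon<1/m\le1-\epsilon$. Fix $\lambda>1$. The objective is linear, and the utility of a single item is called its \emph{profit}.

First comes a \emph{large} item, with profit $1$ and weight $1-\epsilon$ on every dimension. Batches $t=0,1,2,\dots$ of \emph{small} items follow. For each dimension, batch $t$ contains $m$ items that have weight $1/m$ there and weight $0$ elsewhere, each with profit $\lambda^t/(km)$. Thus batch $t$ is feasible and has total profit $\lambda^t$, and no small item fits together with the large one.

The input ends as soon as a round leaves the algorithm without the large item. If that does not happen, it ends after the first batch with $\lambda^t\ge km$.

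\begin{proof}[Proof of Theorem~\ref{th:hard}]
If the algorithm refuses the large item, its ratio is infinite. If it keeps the large item to the end, it earns $1$ while the optimum is at least $km$.

Otherwise it drops the large item in some round of a batch $t$. Before that round it held nothing else, so it ends with at most one small item and earns at most $\lambda^t/(km)$. The optimum is at least $\lambda^{t-1}$: take batch $t-1$ if $t\ge1$, and the large item if $t=0$.

In every case the ratio is at least $km/\lambda$. Letting $\lambda$ tend to $1$ completes the proof.
\end{proof}

\begin{thebibliography}{FKM{$^+$}09}

\bibitem[BFS15]{BFS}
N.~Buchbinder, M.~Feldman, and R.~Schwartz.
Online submodular maximization with preemption.
In \emph{SODA}, 2015.

\bibitem[BN09]{BN}
N.~Buchbinder and J.~Naor.
Online primal-dual algorithms for covering and packing.
\emph{Mathematics of Operations Research}, 34(2), 2009.

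\bibitem[CGQ15]{CGQ}
C.~Chekuri, S.~Gupta, and K.~Quanrud.
Streaming algorithms for submodular function maximization.
In \emph{ICALP}, 2015.

\bibitem[CHJ{$^+$}17]{CHJKT}
T-H.~H. Chan, Z.~Huang, S.~H.-C. Jiang, N.~Kang, and Z.~G. Tang.
Online submodular maximization with free disposal: Randomization beats $1/4$ for partition matroids.
In \emph{SODA}, 2017. arXiv:1610.07770.

\bibitem[CJTW17]{CJTW}
T-H.~H. Chan, S.~H.-C. Jiang, Z.~G. Tang, and X.~Wu.
Online submodular maximization problem with vector packing constraint.
In \emph{ESA}, LIPIcs 87, pages 24:1--24:14, 2017. Theorem numbering follows arXiv:1706.06922.

\bibitem[CK15]{CK}
A.~Chakrabarti and S.~Kale.
Submodular maximization meets streaming: Matchings, matroids, and more.
\emph{Mathematical Programming}, 154, 2015.

\bibitem[FKM{$^+$}05]{FKMSZ}
J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang.
On graph problems in a semi-streaming model.
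\emph{Theoretical Computer Science}, 348, 2005.

\bibitem[FKM{$^+$}09]{FKMMP}
J.~Feldman, N.~Korula, V.~Mirrokni, S.~Muthukrishnan, and M.~P\'al.
Online ad assignment with free disposal.
In \emph{WINE}, 2009.

\bibitem[HKMY19]{HKMY}
X.~Han, Y.~Kawase, K.~Makino, and H.~Yokomaku.
Online knapsack problems with a resource buffer.
In \emph{ISAAC}, 2019. arXiv:1909.10016.

\bibitem[IZ07]{IZ}
K.~Iwama and G.~Zhang.
Optimal resource augmentations for online knapsack.
In \emph{APPROX-RANDOM}, 2007.

\bibitem[LW21]{LW}
R.~Levin and D.~Wajc.
Streaming submodular matching meets the primal-dual method.
In \emph{SODA}, 2021. arXiv:2008.10062.

\bibitem[PS17]{PS}
A.~Paz and G.~Schwartzman.
A $(2+\epsilon)$-approximation for maximum weight matching in the semi-streaming model.
In \emph{SODA}, 2017.

\bibitem[Smi56]{Smith}
W.~E. Smith.
Various optimizers for single-stage production.
\emph{Naval Research Logistics Quarterly}, 3, 1956.

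\end{thebibliography}

\end{document}
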